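\documentclass[12pt]{article}
\usepackage{anysize,amsmath,amssymb,amsthm,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Separation in the Johnson scheme $J(n,4)$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aljohani, Bamberg and Cameron showed that, for $n\ge10$, the symmetric group
$S_n$ acting on $4$-sets is non-separating precisely when a Steiner system
$S(t,4,n)$ exists for some $t\in\{1,2,3\}$. Their main theorem says that the
clique--coclique bound is strict for four graphs in the Johnson scheme, and its
proof depends on computer algebra and on computer searches for cliques.

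We give a short proof which needs no computer. Three of the graphs are handled
by counting, with the help of a linear independence lemma and the
Erd\H{o}s--Ko--Rado theorem, and the fourth by the ratio bound. The original
statement needs one correction: for $n=13$, the projective plane of order~$3$
gives equality in one of the graphs. We prove that this is the only exception.
It does not affect the classification.
\end{abstract}

\section{The definitions}

The notion of separation comes from the study of synchronizing automata and
permutation groups; accounts can be found in \cite{acs,survey}. We need only its
description in terms of graphs.

Write $\omega(\Gamma)$ and $\alpha(\Gamma)$ for the largest sizes of a clique and
a coclique in a graph $\Gamma$. A vertex-transitive graph on $v$ vertices
satisfies the \emph{clique--coclique bound} $\omega(\Gamma)\alpha(\Gamma)\le v$.
A transitive permutation group is \emph{non-separating} if equality holds for
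some invariant graph other than the complete and null graphs, and is
\emph{separating} if there is no such graph.

Consider the action of $S_n$ on the $k$-subsets of $\{1,\ldots,n\}$, where
$n\ge2k$. Its invariant graphs are those of the \emph{Johnson scheme} $J(n,k)$:
for $I\subseteq\{1,\ldots,k\}$, the graph $\Gamma_I$ has an edge between $X$ and
$Y$ whenever $k-|X\cap Y|\in I$. The adjacency matrix of $\Gamma_{\{i\}}$ is
denoted by $A_i$. We call a family of sets \emph{$L$-intersecting} if
$|X\cap Y|\in L$ for all distinct members $X$ and $Y$. Thus the cliques of
$\Gamma_I$ are the $L$-intersecting families with $L=\{k-i:i\in I\}$.

Aljohani, Bamberg and Cameron~\cite{abc} decided when this action is separating
for $k=4$ and $n\ge10$. Our purpose is to give a simpler proof of their result
over the whole of this range.

\section{Steiner systems and earlier work}

For $0<t<k$, let $\Delta_t=\Gamma_{\{k-t+1,\ldots,k\}}$. The members of a clique
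in $\Delta_t$ cover each $t$-set at most once, so there are at most
$\binom nt/\binom kt$ of them. Equality means that each $t$-set is covered exactly
once, that is, the clique is a \emph{Steiner system} $S(t,k,n)$. The cocliques
are described by the Erd\H{o}s--Ko--Rado theorem~\cite{ekr}, which we quote in
Wilson's exact form~\cite{wilson}.

\begin{theorem}\label{t:ekr}
Let $0<t<k$ and $n\ge(t+1)(k-t+1)$. A family of $k$-subsets of an $n$-set, any
two of which share at least $t$ points, has at most $\binom{n-t}{k-t}$ members.
If $n>(t+1)(k-t+1)$, the only families of this size are those formed by all
$k$-sets through a given $t$-set.
\end{theorem}

The product of $\binom nt/\binom kt$ and $\binom{n-t}{k-t}$ is $\binom nk$. So, in
the range of Theorem~\ref{t:ekr},
\begin{equation}\label{e:steiner}
\omega(\Delta_t)\alpha(\Delta_t)=\binom nk
\quad\text{if and only if an $S(t,k,n)$ exists.}
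\end{equation}

It was conjectured in \cite{abc} that, for $n$ large in terms of $k$,
non-separation always entails the existence of a Steiner system. Cherkashin and
Shubin~\cite{cs} have recently deduced this from the Deza--Erd\H{o}s--Frankl
theorem. Their argument is short, but it needs $n$ to be large, and does not give
the range $n\ge10$ for $k=4$.

When $k=4$, there are seven complementary pairs of graphs to consider, and
\eqref{e:steiner} accounts for three of them. The other four are the subject of
the main theorem of \cite[Section~5.2]{abc}. The proof given there uses both
eigenmatrices of the scheme, elimination with rational functions in Mathematica,
and four tables of clique and coclique numbers computed with GAP. We retain two
of its ideas, namely the ratio bound and a double count of the sets through a
point.

One of the four pairs concerns families with no intersection of size~$1$.
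Keevash, Mubayi and Wilson~\cite{kmw} found the maximum size of such a family of
$4$-sets for every $n$. Spectral bounds for general $k$ were obtained by
Cherkashin~\cite{cherkashin} when $n=k^2-k+1$, and by Linz~\cite{linz} when
$3k-3\le n\le k^2-k+1$. We do not use these results.

\section{Small examples}\label{s:small}

In this section $k=4$. References to statements and tables in \cite{abc} are to
the arXiv version.

\paragraph{The case $n=9$.} An example in \cite[Section~3]{abc} shows that
$\Gamma_{\{1,3\}}$ meets the clique--coclique bound. This is the reason for
assuming $n\ge10$.

\paragraph{The case $n=13$.} The $13$ lines of the projective plane of order~$3$
form a coclique in $\Gamma_{\{1,2,4\}}$, and the $55$ sets containing two given
points form a clique. Since $13\cdot55=\binom{13}4$, the bound is attained. This
construction appears in \cite[Section~6]{abc}, but the main theorem of that paper
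does not exclude it. So that theorem, as stated, is false for $n=13$ and
$I=\{1,2,4\}$.

\paragraph{The cases $n=10,12,14$.} The graph $\Gamma_{\{3\}}$, which is the
complement of $\Gamma_{\{1,2,4\}}$, has cliques of sizes $5$, $9$ and $13$
respectively. They come from the dual of the complete graph $K_5$, the dual of
the affine plane of order~$3$, and the projective plane of order~$3$ with an
unused point added. These sizes exceed the values tabulated in \cite{abc}, and
they attain the bound $r$ of Lemma~\ref{l:ratio} below. Hence these three cases
cannot be settled just by comparing the clique number with $r$; we shall examine
the cocliques instead.

\section{The case $k=4$}

\subsection{Background}

Our first tool is the simplest case of the Frankl--Wilson theorem~\cite{fw}. We
include the standard proof.

\begin{lemma}\label{l:mod}
Let $p$ be a prime, and let $k\ge1$ and $\lambda$ be integers with
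$k\not\equiv\lambda\pmod p$. If any two distinct members of a family of
$k$-subsets of an $n$-set meet in $\lambda\pmod p$ points, then the family has at
most $n$ members.
\end{lemma}

\begin{proof}
Otherwise the characteristic vectors $x_i$ of the members satisfy a relation
$\sum c_ix_i=0$, where the $c_i$ are integers with greatest common divisor~$1$.
Adding the coordinates gives $\sum c_i=0$. Taking the inner product with $x_j$
then gives $(k-\lambda)c_j\equiv0\pmod p$. So $p$ divides every $c_j$, a
contradiction.
\end{proof}

The remaining tools are needed for only one of the four graphs. By
Delsarte~\cite[Theorem~4.6]{delsarte} (see also \cite[Chapter~6]{gm}), the space
of real functions on $4$-sets is an orthogonal sum $V_0\oplus\cdots\oplus V_4$ of
common eigenspaces of $J(n,4)$, where $V_0$ is spanned by the all-one vector
$\one$, and $A_i$ has eigenvalue
$\sum_h(-1)^h\binom jh\binom{4-j}{i-h}\binom{n-4-j}{i-h}$ on $V_j$. In particular,
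the eigenvalue of $A_1$ on $V_j$ is $4(n-4)-j(n+1-j)$, and those of $A_3$ are
\begin{equation}\label{e:eig}
\begin{gathered}
\theta_0=\tfrac23(n-4)(n-5)(n-6),\qquad \theta_1=\tfrac16(n-5)(n-6)(n-16),\\
\theta_2=-(n-6)(n-9),\qquad \theta_3=3n-22,\qquad \theta_4=-4.
\end{gathered}
\end{equation}

The next lemma consists of the ratio bounds of Delsarte and Hoffman (see
\cite{gm,haemers}), applied to $\Gamma_{\{3\}}$.

\begin{lemma}\label{l:ratio}
Let $\tau$ be the least eigenvalue of $A_3$, and put $r=1-\theta_0/\tau$. If $\C$
is a clique and $\D$ a coclique in $\Gamma_{\{3\}}$, then $|\C|\le r$ and
$|\D|\le\binom n4/r$. If the second bound is attained, the characteristic vector
$y$ of $\D$ is such that $y-\one/r$ lies in the $\tau$-eigenspace of $A_3$.
\end{lemma}

\begin{proof}
We may assume that $\C$ and $\D$ are non-empty. Let $E$ be the orthogonal
projection onto the $\tau$-eigenspace. Since $E$ commutes with $S_n$, it has a
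constant entry $e>0$ on the diagonal and a constant entry $e'$ on edges. The
diagonal of $A_3E=\tau E$ gives $\theta_0e'=\tau e$. As $E$ is positive
semidefinite, the sum $|\C|(e+(|\C|-1)e')$ of its entries on $\C\times\C$ is
non-negative, and so $|\C|\le r$.

Put $v=\binom n4$ and $\delta=|\D|/v$, and write $y=\delta\one+f$, so that
$f\perp\one$. Then
\[
0=y^\top A_3y=\theta_0v\delta^2+f^\top A_3f
\ge\theta_0v\delta^2+\tau v\delta(1-\delta).
\]
Hence $\delta\le1/r$, and equality requires $A_3f=\tau f$.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{t:main}
Let $k=4$ and $n\ge10$, and let $I$ be one of $\{1,3,4\}$, $\{1,3\}$, $\{1,4\}$
and $\{1,2,4\}$. Then
\[\omega(\Gamma_I)\alpha(\Gamma_I)<\binom n4,\]
except when $n=13$ and $I=\{1,2,4\}$, in which case equality holds.
\end{theorem}

\begin{proof}
Take a largest clique and a largest coclique of $\Gamma_I$. We call them $\C$ and
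$\D$, in whichever order makes their permitted intersection sizes as follows.
\begin{center}
\begin{tabular}{c|cccc}
$I$ & $\{1,3,4\}$ & $\{1,3\}$ & $\{1,4\}$ & $\{1,2,4\}$\\
\hline
$\C$ & $2$ & $1,3$ & $0,3$ & $1$\\
$\D$ & $0,1,3$ & $0,2$ & $1,2$ & $0,2,3$
\end{tabular}
\end{center}
In the first three cases, Lemma~\ref{l:mod} (with $p=3,2,3$ respectively) gives
$|\C|\le n$.

\begin{description}
\item[Cases $I=\{1,3,4\}$ and $I=\{1,3\}$:]
Delete a point from all the members of $\D$ which contain it. The resulting
family of $3$-sets is $\{0,2\}$-intersecting in the first case and
$\{1\}$-intersecting in the second. By Lemma~\ref{l:mod} (with $p=2$ or $3$), it
has at most $n-1$ members. Summing over the points, we find that
$|\D|\le n(n-1)/4$. For $n\ge11$ we have $6n<(n-2)(n-3)$, and hence
\[|\C||\D|\le\frac{n^2(n-1)}4<\binom n4.\]

For $n=10$ we have $|\D|\le22$ and $9\cdot22<210=\binom{10}4$, so it is enough to
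rule out $|\C|=10$. In that event the incidence matrix $N$ of $\C$ is square with
row sums $4$, so $\det(NN^\top)$ is an even square. In the first case, $NN^\top$
has diagonal entries $4$ and all other entries $2$, so its determinant is
$2^9\cdot22$, which is not a square. In the second case, $NN^\top$ is congruent
modulo~$2$ to the adjacency matrix of $K_{10}$, whose determinant $-9$ is odd.
Both are contradictions.

\item[Case $I=\{1,4\}$:]
Let $\U$ be the family of $5$-sets which contain a member of $\D$. No $5$-set
contains two members, since they would share three points; so $|\U|=(n-4)|\D|$.
Any two members of $\U$ meet, and Theorem~\ref{t:ekr} with $t=1$ and $k=5$ gives
$|\U|\le\binom{n-1}4$. Therefore
\[|\C||\D|\le\frac n{n-4}\binom{n-1}4=\binom n4.\]
Suppose that equality holds. Then $|\U|=\binom{n-1}4$ and
$|\D|=(n-1)(n-2)(n-3)/24$.

If $n>10$, then Theorem~\ref{t:ekr} provides a point lying in every member of
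$\U$, and hence in every member of $\D$. Counting the $3$-sets through this point
gives $3|\D|\le\binom{n-1}2$. This forces $n\le7$, a contradiction.

If $n=10$, then $|\D|=21$. Since $6\cdot21>\binom{10}2$, some $X\in\D$ meets
another member of $\D$ in two points. The $\binom42\binom63=120$ sets of size $5$
which meet $X$ in exactly two points fall into complementary pairs, so at most
$60$ of them belong to $\U$. But each of the $20$ other members $Y$ of $\D$ lies
in three of these sets if $|X\cap Y|=1$, and in four if $|X\cap Y|=2$. So at
least $61$ of them belong to $\U$, again a contradiction.

\item[Case $I=\{1,2,4\}$:]
Here $\C$ is a clique and $\D$ a coclique of $\Gamma_{\{3\}}$, so
$|\C||\D|\le\binom n4$ by Lemma~\ref{l:ratio}. For $n=13$, equality was shown in
Section~\ref{s:small}. Suppose that equality holds for some $n\ne13$.

From \eqref{e:eig} we have $\theta_2\le\theta_4<0<\theta_3$, the first inequality
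being strict for $n>10$, and
\[\theta_1-\theta_2=\tfrac16(n-2)(n-6)(n-13).\]
So the $\tau$-eigenspace of $A_3$ is $V_j$, where $j=1$ if $n\le12$ and $j=2$ if
$n\ge14$. By Lemma~\ref{l:ratio}, $y-\one/r\in V_j$. Put $s=j(n+1-j)$ and
$c=s/r$. Applying $A_1$, we obtain
\[A_1y=\bigl(4(n-4)-s\bigr)y+c\one.\]
Call two $4$-sets \emph{neighbours} if they share three points; each $4$-set has
$4(n-4)$ neighbours. The equation says that a set outside $\D$ has exactly $c$
neighbours in $\D$, and a set in $\D$ has exactly $s-c$ neighbours outside $\D$.
The values are
\[
\begin{array}{llll}
n\le12: & r=\dfrac{3n}{16-n}, & s=n, & c=\dfrac{16-n}3;\\[3mm]
n\ge14: & r=\dfrac{(n-1)(2n-13)}{3(n-9)},\quad & s=2(n-1),\quad &
c=3-\dfrac{15}{2n-13}.
\end{array}
\]
Since $c$ is an integer, $n=10$ or $n=14$. In both cases $c=2$, while $s-c$ is
$8$ or $24$ respectively.

Take $X\in\D$, and divide its neighbours into four classes of size $n-4$,
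according to their intersection with $X$. If a class contains a set $Y\notin\D$,
then $X$ and all other sets in the class are neighbours of $Y$. As $c=2$, the
class contains at most one member of $\D$. So each class contains $0$, $n-5$ or
$n-4$ sets outside $\D$, and these four numbers add up to $s-c$. But $8$ is not a
sum of fives and sixes, and $24$ is not a sum of nines and tens. This
contradiction completes the proof.\qedhere
\end{description}
\end{proof}

\begin{cor}
For $n\ge10$, the following are equivalent:
\begin{enumerate}
\item the action of $S_n$ on $4$-sets is non-separating;
\item a Steiner system $S(t,4,n)$ exists for some $t\in\{1,2,3\}$;
\item $n\equiv0,1,2,4,8$ or $10\pmod{12}$.
\end{enumerate}
\end{cor}

\begin{proof}
Up to complementation, the graphs to be considered are $\Delta_1$, $\Delta_2$,
$\Delta_3$ and the four graphs of Theorem~\ref{t:main}. Since $(t+1)(5-t)\le9$,
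statement \eqref{e:steiner} applies to the first three. The other four meet the
bound only when $n=13$, and then an $S(2,4,13)$ exists. So the first two
conditions are equivalent.

An $S(1,4,n)$ exists just when $4$ divides $n$. Hanani proved that an $S(2,4,n)$
exists just when $n\equiv1$ or $4\pmod{12}$ \cite{hanani24}, and an $S(3,4,n)$
just when $n\equiv2$ or $4\pmod6$ \cite{hanani34}. Together these give the third
condition.
\end{proof}

\section{Conclusion}

The only results quoted without proof in the proof of Theorem~\ref{t:main} are
the classical Erd\H{o}s--Ko--Rado theorem (the case $t=1$) and the eigenvalues of
$A_1$ and $A_3$.

In the last case of the proof, $\D$ and its complement form an equitable
partition of the Johnson graph $\Gamma_{\{1\}}$. Such partitions have been studied
in their own right, for example by Vorob'ev~\cite{vorobev}, but we needed none of
the classification results. The same step is available for any $k$, whenever a
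graph $\Gamma_{\{i\}}$ meets the clique--coclique bound and its least eigenvalue
occurs on just one of the spaces $V_j$. It may therefore be of use in finding the
exact range of $n$ for which the conjecture of \cite{abc} holds when $k\ge5$.

\end{document}
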